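\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1:}}

\begin{document}
\begin{center}
\textbf{\textsf{Integrable Beltrami fields around knots in real analytic $3$-manifolds}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} In this paper we construct Beltrami fields with nested invariant tori for which the metric, the axis, the eigenvalue and the rotational transform are all prescribed. Given a real analytic knot in a real analytic Riemannian $3$-manifold, a constant $\lambda$ and a Diophantine number $\alpha$, we find a divergence-free solution of $\curl B=\lambda B$ near the knot whose field lines are analytically conjugate to those of the rigid rotation with transform $\alpha$. No Killing field commutes with $B$, so the force-free form of Grad's conjecture fails for every real analytic metric. In Euclidean space it follows that every real analytic knot is the axis of a Taylor state without islands or chaotic field lines. The proof cancels all Birkhoff invariants of the axis by the quadratic effect of high frequency Beltrami waves.}

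\section{Introduction}
A Beltrami field with constant factor $\lambda$ on an oriented Riemannian $3$-manifold $(M,g)$ is a solution of $\curl B=\lambda B$, $\dv B=0$. Such fields are steady solutions of the Euler equations. In plasma physics they describe relaxed states, which minimise the magnetic energy for given helicity and flux, \cite{T74}. By Arnold's structure theorem, \cite[Chapter II]{AK98}, a steady Euler flow with non-constant Bernoulli function is integrable. For Beltrami fields this function is constant, and there is no reason to expect a first integral. Magnetic confinement, on the other hand, asks for a solid torus which is filled by invariant tori, nested around a closed field line called the axis. Grad's conjecture, \cite{G67}, predicted in its force-free form that such a field with non-zero rotational transform must have a continuous symmetry.

The conjecture was recently disproved in Euclidean space. Equilibria with non-constant pressure were found in \cite{GLT26} and \cite{La26}, and in tori of arbitrary knot type in \cite{EPP26}. Vacuum fields were found in \cite{S26a} and \cite{Lo26}. The work closest to ours is \cite{S26b}, which gives closed-form Beltrami fields with constant $\lambda\neq0$, nested tori and no continuous symmetry. These force-free examples are special solutions of the Euclidean equations. They leave open which curves can be the axis of an integrable Beltrami field, and whether such fields exist for a general metric. The asymmetric Riemannian equilibria of \cite{CDP25} do not answer the second question, since there the metric is adapted to the field. For a prescribed axis two kinds of results are available. Mercier's near-axis expansion, \cite{M64}, can be carried to all orders, \cite{SRJLB24}, but it is formal and suffers from divergence, see \cite{RJB24}. KAM theory gives Beltrami fields with a positive measure set of invariant tori in thin knotted tubes, \cite{EP15}, but does not control the gaps between these tori.

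In the present paper we answer both questions in the analytic category: every real analytic knot is such an axis, for every real analytic metric and every $\lambda$. The rotational transform is the same on all tori and may be any Diophantine number. The result is local, in that we give no lower bound for the thickness of the tube.

We do not use explicit solutions. By a theorem of R\"ussmann, \cite{R67}, a Diophantine elliptic equilibrium with vanishing Birkhoff invariants is analytically linearisable. The idea of cancelling all invariants within a rigid class of systems appears in Treschev's work on billiards, \cite{Tr13}. The difficulty is convergence, because a direct cancellation by multipoles loses a fixed fraction of the radius of analyticity in each Newton step. We use instead the quadratic effect of oscillating waves, in the spirit of Nash, \cite{N54}, and adapt the waves to the complexified invariant tori so that no such loss occurs. The waves come from the progressing wave expansions of \cite{L60}, \cite{H69} and the representation of Beltrami fields in \cite{CK57}. The iteration is R\"ussmann's, with counterterms as in \cite{Mo67}.

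\section{Main results}
\textbf{Conventions:} Manifolds are oriented and without boundary, and analytic means real analytic. We write $S^1=\mathbb R/2\pi\mathbb Z$. A \textit{framed knot} is an analytically embedded, oriented circle together with an analytic unit normal field. A real number $\alpha$ is \textit{Diophantine} if there is $C>0$ such that $|j\alpha+l|\geq C^{-1}|j|^{-C}$ for all integers $j\neq0$ and $l$. A \textit{Beltrami field with factor} $\lambda\in\mathbb R$ is a solution of $\curl B=\lambda B$, $\dv B=0$.

Our results are phrased in terms of the following two notions.
\begin{defn}[Integrability around a knot]
A vector field $B$ is \textit{integrable around the framed knot $\Gamma$ with rotational transform $\alpha$} if there is an orientation preserving analytic embedding $\Xi:\{\zeta\in\mathbb C:|\zeta|<\rho\}\times S^1\to M$ which maps $\{0\}\times S^1$ onto $\Gamma$, induces the given framing up to homotopy, and satisfies
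\[
\Xi^*B=w\,(\partial_t+\alpha\partial_\theta).
\]
Here $t\in S^1$, $\theta=\arg\zeta$, and $w$ is a positive function.
\end{defn}
In this situation $|\zeta|^2$ is an analytic first integral, its level sets are tori nested around $\Gamma$, and for irrational $\alpha$ every field line other than $\Gamma$ is dense in its torus.
\begin{defn}[Taylor state]
Let $\Omega\subset\mathbb R^3$ be a smooth solid torus. The helicity of a divergence-free field $V$ tangent to $\partial\Omega$ is $\mathcal H(V)=\int_\Omega V\cdot\operatorname{BS}(V)$, where $\operatorname{BS}$ is the Biot--Savart operator. Such a field is a \textit{Taylor state} if it is the unique minimiser of $\int_\Omega|V|^2$ among all smooth fields of this kind with the same helicity and the same flux through a meridian disc.
\end{defn}

\begin{thm}[Main theorem, Integrable Beltrami fields with prescribed axis]\label{MT}
Let $\Gamma$ be a framed knot in an analytic Riemannian $3$-manifold $(M,g)$, let $\lambda\in\mathbb R$ and let $\alpha$ be Diophantine. Then on a tubular neighbourhood of $\Gamma$ there is an analytic Beltrami field $B$ with factor $\lambda$ such that
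\begin{itemize}
\item $B$ is integrable around $\Gamma$ with rotational transform $\alpha$;
\item no non-zero Killing field on a connected neighbourhood of $\Gamma$ commutes with $B$.
\end{itemize}
\end{thm}
For the Euclidean metric these fields are energy minimisers.
\begin{cor}\label{MC}
Let $\Gamma\subset\mathbb R^3$ be a framed knot, $\lambda\neq0$ and $\alpha$ Diophantine. There are an analytic solid torus $\Omega$ with core $\Gamma$ and a nowhere vanishing Taylor state $B$ on $\Omega$ with $\curl B=\lambda B$, such that $\Omega\setminus\Gamma$ is foliated by invariant tori with rotational transform $\alpha$. The field $B$ has no continuous Euclidean symmetry.
\end{cor}

\section{Proof of Theorem \ref{MT}}
We start from a field with the right linearisation along $\Gamma$ and add waves of increasing order, whose amplitudes form a sequence $c$ of parameters. For every $c$ we run a convergent normalisation in which the resonant coefficients $\Lambda_n$ are discarded. We then compute $\Lambda_n$ asymptotically and choose $c$ so that nothing has been discarded.

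After rescaling $g$ and $\lambda$ we may assume that $\Gamma$ is parametrised by arc length $t\in S^1$. Let $(e_1,e_2,\dot\Gamma)$ be the positive orthonormal frame in which $e_1$ is the framing. We use the coordinates $\exp_{\Gamma(t)}(x_1e_1+x_2e_2)$ and put $\Sigma=\{x_2=0\}$ and $\kappa(t)=2+\cos2t$.

\begin{lem}\label{S1}
There are analytic functions $a=\cosh\kappa\,e^{i\phi_1}$ and $b=\sinh\kappa\,e^{i(\phi_1+\phi_2)}$, with $\phi_1,\phi_2:S^1\to\mathbb R$ vanishing at $0$ and $\pi$, and an analytic Beltrami field $B^0$ near $\Gamma$ with the following properties. On $\Gamma$ we have $B^0=\dot\Gamma$, and the linearised flow is $\dot\zeta=i\alpha\zeta$ in the coordinate given by $x_1+ix_2=a\zeta+b\bar\zeta$.
\end{lem}
\pf{Lemma \ref{S1}} Put $x=x_1+ix_2$. The $1$-jets along $\Gamma$ with $B=\dot\Gamma$ which satisfy the Beltrami equations on $\Gamma$ give exactly the linearisations
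\[
\dot x=i\beta x+\eta\bar x,\qquad\beta=\lambda/2-g(\nabla_{\dot\Gamma}e_1,e_2),
\]
with $\eta(t)\in\mathbb C$ arbitrary. The system $\dot\zeta=i\alpha\zeta$ has this form if and only if
\[
\phi_1'=\beta-\alpha\cosh2\kappa+\phi_2'\sinh^2\kappa .
\]
Take $\phi_2=(s_1+s_2\sin t)\sin2t$. Integrating by parts, we see that the integrals of $\phi_2'\sinh^2\kappa$ over $[0,\pi]$ and $[\pi,2\pi]$ are $s_1I_1\pm s_2I_2$ with $I_1,I_2>0$. Hence $s_1,s_2$ can be chosen so that the equation has a periodic solution $\phi_1$ vanishing at $0$ and $\pi$.

We realise this jet by the Cauchy--Kovalevskaya theorem, compare \cite{EP12}. Take any analytic field with this jet. Its restriction to $\Sigma$ determines the normal component of $\curl B-\lambda B$ on $\Sigma$, and this component vanishes on $\Gamma$. One integration in $x_1$ removes it, at the price of adding a term $O(x_1^2)\,dt$ to the tangential part. With these data and with $u|_\Sigma=0$ we solve the elliptic system $\curl B+\nabla u=\lambda B$, $\dv B=-\lambda u$. Then $\dv\nabla u=-\lambda^2u$ and the normal derivative of $u$ vanishes on $\Sigma$, so $u=0$. The equations determine the normal derivative of $B$ from the data, so $B$ has the required jet. $\square$

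\medskip
For a small number $r>0$ we set
\[
x_1+ix_2=rz,\quad x_1-ix_2=r\tilde z,\qquad z=a\zeta+b\tz,\quad\tilde z=\bar b\zeta+\bar a\tz,
\]
and regard $p=(\zeta,\tz,t)$ as holomorphic coordinates on a complexification of $M$. The real points are those with $\tz=\bar\zeta$ and $t$ real. We write $*$ for the induced conjugation of holomorphic objects, and call an object \textit{real} if $*$ fixes it. An object has \textit{order} $k$ if it vanishes at least to order $k$ on the axis $\{\zeta=\tz=0\}$. Degrees always refer to $(\zeta,\tz)$. Let
\begin{gather*}
Y(\delta)=\{|\zeta|,|\tz|<1+\delta,\ |\operatorname{Im}t|<\delta\},\qquad\T=\{|\zeta|=|\tz|=1,\ t\in S^1\},\\
D=\partial_t+i\alpha(\zeta\partial_\zeta-\tz\partial_{\tz}).
\end{gather*}
A vector field is \textit{vertical} if its $t$-component vanishes. A field close to $D$ is uniquely of the form $w(D+h)$ with $h$ vertical, and we call $h$ its \textit{reduced part}. For $B^0$ we have $w=1+O(r)$, and the reduced part is $O(r)$ and of order $2$.

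On vertical fields the operator $[D,\cdot]$ is diagonal in the Fourier basis of $\T$. Its kernel is spanned by the \textit{resonant} fields $\zeta^n\tz^{n-1}\partial_\zeta$ and their conjugates. Let $\Pi$ be the projection onto the kernel, and let $\cL h$ be the solution of $[D,\cL h]=h-\Pi h$ with $\Pi\cL h=0$. From now on $\nu$ denotes exponents which depend only on $\alpha$ and may change from line to line. Since $\alpha$ is Diophantine, $\cL$ is bounded from $C^\nu(\T)$ to $C^0(\T)$, and has norm at most $C(\delta-\delta')^{-\nu}$ from bounded holomorphic fields on $Y(\delta)$ to those on $Y(\delta')$. With normalised Haar measure we put
\begin{equation}\label{Q}
\langle h\rangle_n=-i\int_\T h^\zeta\,\zeta^{-n}\tz^{1-n},\qquad Q_n(h,h')=\langle\cL h\cdot\nabla h'\rangle_n=-\langle h\cdot\nabla\cL h'\rangle_n .
\end{equation}
Here $h\cdot\nabla h'$ is the componentwise derivative in the coordinates $p$. The last equality holds because $[D,\cdot]$ is a derivation of this product.

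We use two kinds of coordinate changes. The first is $\Theta=\id+y$ with $y=\cL h_1$ and $\Pi h_1=0$. The second is the map $T_\tau$ which moves $p$ along the flow of $D$ for the complex time $\tau(p)$. Pulling back by these maps replaces the reduced part $h$ by
\begin{align}
(1+\nabla y)^{-1}(h\circ\Theta-h_1)&=h-h_1+y\cdot\nabla h-(h-h_1)\cdot\nabla y+\dots,\label{Th}\\
h_\tau\,\frac{1+D\tau}{1-d\tau(h_\tau)}&=h+[D,\tau h]+\dots,\label{Tt}
\end{align}
respectively. Here $h_\tau$ is the pullback of $h$ by the time $s$ flow of $D$, evaluated at $s=\tau(p)$, and the dots are terms at least cubic in $h,h_1,\tau$.

Next we fix two model phases. Let $t_+=0$, $t_-=\pi$ and $L_\sigma=\{(\xi,\xi,t_\sigma)\}$ for $\sigma=\pm$. For real numbers $H_\sigma$ put
\[
Z^0_\sigma=\exp\big(iH_\sigma\sin(t-t_\sigma)+\cos(t-t_\sigma)-1\big)\,\frac{\zeta+(b/a)\tz}{1+\tanh3}=:F_\sigma(t)\,z .
\]
We often omit the index $\sigma$. On $\T$ write $\zeta=e^{i(\chi+\theta)}$, $\tz=e^{i(\chi-\theta)}$ and $v=(\theta,t-t_\sigma)$. We have $|b/a|\leq\tanh3$, and $b/a=\tanh 3$ at $t_\sigma$. Hence
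\begin{equation}\label{peak}
|Z^0(p)|\leq1-C^{-1}\operatorname{dist}(p,L_\sigma\cap\T)^2\qquad\text{for }|\zeta|,|\tz|\leq1,\ t\in S^1,
\end{equation}
and near the circle $L_\sigma\cap\T=\{v=0\}$
\[
Z^0=\exp\big(i\chi+i\varpi\cdot v-q(v)/2+O(|v|^3)\big).
\]
The vector $\varpi$ is real, $q$ is a quadratic form with $\operatorname{Re}q>0$, and $q$, $\varpi_1$, $\varpi_2-H$ do not depend on $H$. Put $\omega=\alpha\varpi_1+\varpi_2$. On $L_\sigma$ we have $Z^0=\xi$ and $DZ^0=i\omega\xi$. For real polynomials $P,P'$ of degree at most $2$ and $x\in\mathbb R$ define
\[
\cG(P,P';x)=\frac{\int_{\mathbb R^2}P(iu_2)P'(-iu_2)e^{ix\varpi\cdot u-\operatorname{Re}q(u)}du}{\int_{\mathbb R^2}e^{-\operatorname{Re}q(u)}du},\qquad\gamma=\frac1{2\pi^2|\omega|}\int_{\mathbb R^2}e^{-\operatorname{Re}q(u)}du .
\]
Completing the square gives
\begin{equation}\label{Gauss}
\cG(1,1;x)=e^{-\mu x^2},\qquad\cG(P,1;x)=\cG(1,P;-x)=\hat P(x)e^{-\mu x^2},
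\end{equation}
where $\mu=\varpi\cdot(\operatorname{Re}q)^{-1}\varpi/4$. For large $|H|$ the second component of $(\operatorname{Re}q)^{-1}\varpi$ is non-zero, and then $P\mapsto\hat P$ is an automorphism of the real polynomials of degree at most $2$. Since $\mu\to\infty$ as $H\to\pm\infty$, we can fix $H_\pm$ of large modulus such that
\[
\omega_+<0<\omega_-,\qquad\mu_+=\mu_-=\mu\geq1 .
\]

The remaining constants are chosen in the following order: a large multiple $N$ of $20$, with $m=N/2$; a large $A\geq4N$; a large integer $K=2j_0^2$; and a small $r$. Constants $C$ do not depend on $K$ and $r$, whereas the constants in $O(r)$ may depend on $K$. By $o(1)$ we mean a quantity which tends to zero as $K\to\infty$, uniformly in all other indices and parameters, provided $r$ is small enough in terms of $K$.

A \textit{chart} is a real holomorphic map $\Psi$ on some $Y(\delta)$, $\delta\leq1/A$, such that $\Psi-\id$ is $o(1)$ in $C^m$, has vertical components of order $2$ and has $t$-component of order $1$. Let $G$ be $r^2$ times the complexified dual metric, so that
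\[
G(\eta)=4\,\eta(\partial_z)\,\eta(\partial_{\tilde z})+O(r)|\eta|^2 .
\]
A chart is \textit{rectified} if $(\Psi^*G)(dZ^0_\sigma)=0$ along $L_\sigma$ for both signs $\sigma$.

\begin{lem}\label{S2}
Let $\Psi$ be a chart on $Y(\delta)$ with $|(\Psi^*G)(dZ^0_\sigma)|\leq\varepsilon$ on $L_\sigma$ for $\sigma=\pm$. If $0<\delta'<\delta$ and $\varepsilon/(\delta-\delta')$ is small enough, then there is a real holomorphic function $\tau$ of order $1$ on $Y(\delta')$ with $|\tau|\leq C\varepsilon$ such that $\Psi\circ T_\tau$ satisfies the rectification condition.
\end{lem}
\pf{Lemma \ref{S2}} Write $\zeta=\xi+i\upsilon$, $\tz=\xi-i\upsilon$ and try
\[
\tau=\sum_\sigma\cos^2\big((t-t_\sigma)/2\big)\big(\tau_{\sigma,0}(\xi)+\tau_{\sigma,1}(\xi)\upsilon\big),\qquad\tau_{\sigma,0}(0)=0 .
\]
Each summand vanishes to second order on the other line, so we can treat the two lines separately. A real $\tau$ of this form is determined on $L_\sigma$, together with its differential, by the arbitrary holomorphic function $u=\partial_{\tilde z}\tau|_{L_\sigma}$. Indeed $\tau_0'=(a+b)(u+u^*)$ and $\tau_1=i(a-b)(u^*-u)$, with $a,b$ evaluated at $t_\sigma$. In particular $\sup|\tau_0/\xi|\leq C\sup|u|$.

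Let $G_s$ be the pullback of $\Psi^*G$ by the time $s$ flow of $D$. The condition on $L_\sigma$ reads
\[
G_{\tau_0}\Big(dZ^0-\frac{i\omega\xi\,d\tau}{1+D\tau}\Big)=0 .
\]
The function $G_0(dZ^0)$ vanishes at $\xi=0$, because $dz$ is null on the axis. After division by $\xi$ the condition therefore becomes
\[
\frac{4i\omega}{a+b}\,u=\frac{G_0(dZ^0)}\xi+\frac{(G_{\tau_0}-G_0)(dZ^0)}\xi+R(u),
\]
where $R(0)=0$. We work with the supremum norm on $|\xi|<1+\delta'$. The first term on the right is at most $\varepsilon$, by the maximum principle. The second has Lipschitz constant $C_1+o(1)$, and $C_1$ is independent of $H$, since for $r=0$ and $\Psi=\id$ only the vertical part of $dZ^0$ enters. On a ball of radius $C\varepsilon$ the Lipschitz constant of $R$ is $o(1)+O(\varepsilon)$. As $|\omega|$ is large, the contraction principle applies. $\square$

\begin{lem}\label{S3}
Let $\Psi$ be a rectified chart on $Y(\delta)$ and fix $\sigma$. There are functions $Z=Z^0+o(1)$ and $S=\sin(t-t_\sigma)+o(1)$ in $C^{m-1}(Y(2/A))$, holomorphic where $|Z|<1+\delta$, with the following properties.
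\begin{itemize}
\item[(a)] $Z$ vanishes on the axis. On $L_\sigma$ the function $S\circ\Psi$ vanishes, and $Z\circ\Psi-Z^0$ vanishes together with its differential.
\item[(b)] Let $k\geq K$ and let $P$ belong to a fixed bounded set of real polynomials of degree at most $2$. On $\{|Z|<1+\delta\}$ there is a holomorphic Beltrami field
\begin{equation}\label{wave}
X=Z^k\Big(i\,\frac{F(t)^2}{F(t_\sigma)^2}\,P(i\sqrt kS)\,\partial_{\tilde z}+\sum_{j=0}^2(\sqrt kS)^jR_j\Big),\qquad R_j=o(1)\text{ in }C^{m-5}.
\end{equation}
If $\Psi=\id+O(r)$ and $k\leq2K$, then all these errors $o(1)$ are $O(r)$.
\end{itemize}
Moreover, for $2\leq n<K$ there is a real Beltrami field $V_n$ of order $2n-1$ on $Y(2/A)$ which up to $O(r)$ is vertical, homogeneous of degree $2n-1$, and satisfies $\langle V_n\rangle_n=1$.
\end{lem}
\pf{Lemma \ref{S3}} We take $t_\sigma=0$ to shorten the notation. For a small complex parameter $\epsilon$ let $\hat\varphi_\epsilon$ solve the non-characteristic problem
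\[
g(\nabla\hat\varphi_\epsilon,\nabla\hat\varphi_\epsilon)=0,\qquad\hat\varphi_\epsilon|_\Sigma=Fx_1-\epsilon\sin t,
\]
on the branch where $\partial_2\hat\varphi_\epsilon$ is close to $iF$. It is holomorphic in $(x_1,x_2,t,\epsilon)$ near $\Gamma\times\{0\}$ and does not depend on $r$. Hence $\varphi_\epsilon:=r^{-1}\hat\varphi_{r\epsilon}=Z^0-\epsilon\sin t+O(r)$.

Let $\partial_\xi=\partial_\zeta+\partial_{\tz}$. By the implicit function theorem the equation $D(\varphi_\epsilon\circ\Psi)=i\omega\xi\,\partial_\xi(\varphi_\epsilon\circ\Psi)$ at $(\xi,\xi,0)$ has a holomorphic solution $\epsilon(\xi)=o(1)$ for $|\xi|<1+\delta$. Put
\[
\Phi(\xi)=\varphi_{\epsilon(\xi)}(\Psi(\xi,\xi,0)),\qquad\psi(p,\xi)=\varphi_{\epsilon(\xi)}(p)-\Phi(\xi).
\]
Then $\epsilon(0)=\Phi(0)=0$, and both $\epsilon$ and $\Phi-\id$ are $o(1)$ in $C^{m-1}$. We extend them to $\mathbb C$ with such bounds and define $Z$ by $\psi(p,Z(p))=0$. It solves the eikonal equation where $|Z|<1+\delta$, because $dZ$ is a multiple of $d\varphi_{\epsilon}$ at $\epsilon=\epsilon(Z)$. On $L_\sigma$ we have $Z\circ\Psi=\xi$. There the covectors $d(Z\circ\Psi)$ and $dZ^0$ are close, agree on $\partial_\xi$ and $D$, and are both null for $\Psi^*G$. On the line of covectors with these two values the null equation has a simple root at $dZ^0$, since $dZ^0$ and $d\upsilon$ are not orthogonal. So the two covectors coincide. Let $S_\epsilon=\sin t+O(r)$ be the first integral of $\nabla\varphi_\epsilon$ which equals $\sin t$ on $\Sigma$. Put $s(\xi)=S_{\epsilon(\xi)}(\Psi(\xi,\xi,0))$ and $S=S_{\epsilon(Z)}-s(Z)$, extending $s$ as above. This proves (a).

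Let $\mathcal P=\curl\curl-\nabla\dv-\lambda^2$. If $\mathcal PU=0$, then $(\curl+\lambda)\curl U$ is a Beltrami field. Given analytic data for a vector field $A_0$ on $\Sigma$, solve
\[
2\nabla_{\nabla\hat\varphi}A_j+(\dv\nabla\hat\varphi)A_j=\mathcal PA_{j-1},\qquad A_{-1}=0,\qquad A_j|_\Sigma=0\quad(j\geq1).
\]
In suitable local coordinates $\mathsf x$ and frames, $A_j$ arises from $A_{j-1}$ by a fixed analytic operator of second order followed by one integration. The majorants $C^{j+1}j!\,(\rho-\sum_i\mathsf x_i)^{-j-1}$, with $\rho$ small, are reproduced by this recursion. Hence $|A_j|\leq C^{j+1}j!$ near $\Gamma$, uniformly in the parameter. Put
\[
\ell_0(x)=\frac1x,\qquad\ell_j(x)=\frac{x^{j-1}}{(j-1)!}\Big(\log x-\sum_{i=1}^{j-1}\frac1i\Big),
\]
so that $\ell_j'=\ell_{j-1}$. For fixed $\xi$ we take $\hat\varphi=\hat\varphi_{r\epsilon(\xi)}$ and the data $P(i\sqrt k(\sin t-s(\xi)))e_1$. For small $r$ the series $E(p,\xi)=\sum_jA_j\ell_j(r\psi)$ converges, and by the transport equations it is a multivalued solution of $\mathcal PE=0$.

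We integrate $-\frac r{2\pi i}\xi^{k+2}E\,d\xi$ over a loop which starts at $\xi=0$ and encircles the only zero $\xi=Z(p)$ of $\psi$. Locally in $p$ the loop can be kept fixed, so we obtain a solution of $\mathcal PU=0$. Shrinking the loop onto the segment $[0,Z]$ gives
\[
U=Z^{k+2}\Big(-\frac{A_0}{\partial_\xi\psi}\Big|_{\xi=Z}+rZ\int_0^1\mathcal K(p,\varrho Z)\,\varrho^{k+2}d\varrho\Big),\qquad\mathcal K=\sum_{j\geq1}\frac{A_j(r\psi)^{j-1}}{(j-1)!},
\]
and this is holomorphic also across $Z=0$. The data are a combination of three fixed data with coefficients $O(k)$, so $\mathcal K=O(k)$ and the second term in the bracket is bounded by $Cr$ in $C^{m-3}$. The first term is $P(i\sqrt kS)(e_1+o(1))$. The leading part of $\curl\curl(Z^{k+2}V)$ is $(k+1)(k+2)Z^kg(\nabla Z,V)\nabla Z$. Further $r\nabla Z=F(e_1+ie_2)+o(1)$ and $r(e_1+ie_2)=2\partial_{\tilde z}$. Therefore
\[
X=\frac{ir^3}{2F(0)^2(k+1)(k+2)}\,(\curl+\lambda)\curl U
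\]
has the form (\ref{wave}). For $r=0$ and $\Psi=\id$ all error terms vanish, which gives the last assertion in (b).

Finally take $\epsilon=0$, $\Phi=\id$, $k=2n-1$ and data which are an analytic multiple of $e_1$. The same construction gives a Beltrami field $X=\phi(t)z^{2n-1}\partial_{\tilde z}+O(r)$ of order $2n-1$, with $\phi$ an arbitrary analytic function. The $\zeta$-components of $\partial_z$ and $\partial_{\tilde z}$ are $\bar a$ and $-b$. So up to $O(r)$ the number $\langle X+X^*\rangle_n$ is the mean of $-2\binom{2n-1}n\operatorname{Im}(\phi a^nb^n)$. We choose $\phi$ to make it $1$ and set $V_n=X+X^*$. $\square$

\medskip
We now list the waves which will be added to $B^0$. For $j\geq j_0$ let
\[
k_j=2j^2,\qquad J_j=\{n\geq K:\ k_j-2j<n\leq k_j+2j\}.
\]
These blocks partition the integers $n\geq K$. For a real sequence $c=(c_n)_{n\geq K}$ put $\|c\|=\sup_j\sum_{n\in J_j}|c_n|$, and assume $\|c\|\leq1$. A wave is specified by a sign $\sigma$, an order $k$, a polynomial $P$ and a coefficient.
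\begin{itemize}
\item For each $j$ there are two \textit{carriers}, one of each sign, with order $k_j$, $P=1$ and coefficient $1$.
\item For each $n\in J_j$ there is a \textit{sideband} with sign $+$, order $2n-k_j$, polynomial $P_n$ and coefficient $c_n$.
\end{itemize}
To define $P_n$ let $x_n=2(n-k_j)/\sqrt{k_j}\in[-\sqrt8,\sqrt8]$. Let $s_n=\sqrt8$ if $x_n\geq0$ and $s_n=-\sqrt8$ otherwise. We require
\begin{equation}\label{Pn}
\hat P_n(x)=\tfrac1{32}\,e^{\mu x_n^2}(x-x_n+s_n)(x-x_n+2s_n).
\end{equation}
The $P_n$ are uniformly bounded, and all orders are even and at least $K$.

The iteration runs over \textit{levels} $d$, starting at $d=2$. The successor of $d$ is $d^+=d+1$ for $d<K$ and $d^+=2d-1$ for $d\geq K$. Put $\delta_d=A/(d+A^2)$. At level $d$ we have a Beltrami field $B_d$, a chart $\Psi_d$ on $Y(\delta_d)$, rectified if $d>2$, and a real field $W_d=w_d(D+f_d)$ on $Y(\delta_d)$ with $f_d$ vertical of order $d$. We start with $B_2=W_2=B^0$ and $\Psi_2=\id$. A wave of order $k$ stands for its coefficient times the real field
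\[
\gamma_\sigma^{-1/2}k^{-N}(X+X^*),
\]
where $X$ is given by Lemma \ref{S3} for the chart $\Psi_{d(k)}$ and $d(k)$ is the largest level not exceeding $\sqrt k$. One step consists of three operations.
\begin{itemize}
\item[(i)] Obtain $B_{d^+}$ from $B_d$ by adding the waves with orders in $[d,d^+)$ and real multiples of the $V_n$ with $n<K$ and $2n-1\in[d,d^+)$. Write
\[
W_d+\Psi_d^*(B_{d^+}-B_d)=w(D+h)
\]
and put $\Lambda_n=\langle h\rangle_n$ for $2n-1\in[d,d^+)$. The multiples of the $V_n$ are chosen so that $\operatorname{Re}\Lambda_n=0$ for $n<K$.
\item[(ii)] Let $h^<$ be the Taylor polynomial of $h$ of degree less than $d^+$. Replace $h$ by $h-\Pi h^<$ and pull back by $\Theta=\id+y$, where $y=\cL h^<$.
\item[(iii)] Pull back by the map $T_\tau$ which rectifies $\Psi_d\circ\Theta$. The result is $W_{d^+}$, and $\Psi_{d^+}=\Psi_d\circ\Theta\circ T_\tau$.
\end{itemize}
Since $2d-1\geq d^+$, formulas (\ref{Th}) and (\ref{Tt}) show that $f_{d^+}$ has order $d^+$. As long as all $\Lambda_n$ vanish nothing is discarded in (ii), and then $W_d=\Psi_d^*B_d$.

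\begin{lem}\label{S4}
For $\|c\|\leq1$ the iteration is defined at all levels, and each $\Lambda_n$ is a continuous function of finitely many entries of $c$. The quantities $f_d$, $y$, $\tau$, $w_{d^+}-w_d$ and $\Psi_{d^+}-\Psi_d$ are bounded on $Y((\delta_d+\delta_{d^+})/2)$ by $d^{\nu-N}$ if $d\geq K$ and by $O(r)$ if $d<K$. For $n<K$ the number $\Lambda_n$ and the coefficient of $V_n$ are $O(r)$.
\end{lem}
\pf{Lemma \ref{S4}} We argue by induction. By Cauchy's estimates the bounds at the previous levels imply that $\Psi_d-\id$ and $w_d-1$ are $o(1)$ in $C^m$, and that
\begin{equation}\label{lag}
\|\Psi_d-\Psi_{d(k)}\|_{C^m(Y(\delta_d))}\leq k^{-N/5}\qquad(k\geq K,\ d\geq d(k)).
\end{equation}
Let $Z$ belong to a wave of order $k$. By Lemma \ref{S3}(a), the inequality (\ref{peak}) holds for $Z\circ\Psi_{d(k)}$ in place of $Z^0$. Hence
\begin{equation}\label{size}
|Z\circ\Psi_d|\leq1+C(\delta+k^{-2})\qquad\text{on }Y(\delta),\quad\delta\leq\delta_d .
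\end{equation}
If $\delta\leq C/k$, the right hand side is less than $1+\delta_{d(k)}$. The pulled back wave is then holomorphic on $Y(\delta)$ and bounded by $Ck^{1-N}$.

The terms of $h$ of degree less than $d^+$ depend affinely on the added fields. So the coefficients of the $V_n$ solve a linear system whose matrix is the identity up to $O(r)$. For $d<K$ its right hand side is $O(r)$, and all assertions follow. For $d=K$ the right hand side is again $O(r)$. Indeed, by Lemma \ref{S3}(b) the waves added at this level are, up to $O(r)$, vertical and homogeneous of even degree, while resonant fields have odd degree. No $V_n$ is added later.

For $d\geq K$ let $|f|_d$ be the sum of the suprema on $Y(\delta_d)$ of the homogeneous parts of $f$. We show that $|f_d|_d\leq d^{4-N}$, which is true for $d=K$. The $O(d)$ fields added in (i) have total size at most $Cd^{2-N}$. The bound for $\cL$ and Lemma \ref{S2}, used on intermediate domains, give $|y|+|\tau|\leq d^{\nu-N}$. By (\ref{Th}) and (\ref{Tt}), $f_{d^+}$ equals $h-h^<$ up to an error $d^{\nu-2N}$. Passing from $\delta_d$ to $\delta_{d^+}$ multiplies the norm of terms of degree at least $d^+$ by at most $e^{-A/2}$. Thus
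\[
|f_{d^+}|_{d^+}\leq e^{-A/2}d^{4-N}+Cd^{3-N}+d^{\nu-2N}\leq(d^+)^{4-N}.
\]
All operations depend continuously on the finitely many coefficients used so far. $\square$

\medskip
The next two lemmas are proved together by induction on $n\geq K$. We assume $|\Lambda_{n'}|\leq(n')^{-2N}$ for $K\leq n'<n$, and Lemma \ref{S6} returns this bound for $n$. Let $d_0$ be the largest level not exceeding $n^{0.97}$, and let $d_1$ be the level with $d_1\leq2n-1<d_1^+$. For $d_0\leq d\leq d_1$ let $h_d$ be the reduced part of $W_d+\Psi_d^*(B_{d_1^+}-B_d)$.

\begin{lem}\label{S5}
Put $\mathcal E(h)=\langle h\rangle_n+Q_n(h,h)$. Then $\Lambda_n=\mathcal E(h_{d_0})+O(n^{-2.9N})$.
\end{lem}
\pf{Lemma \ref{S5}} We have $\Lambda_n=\langle h_{d_1}\rangle_n=\mathcal E(h_{d_1})$, because the quadratic term has order $2d_1-1>2n-1$. Put $\varepsilon=d_0^{-N}$. By Lemma \ref{S4} and (\ref{size}), the fields $h_d$, $y$ and $\tau$ are bounded by $n^\nu\varepsilon$ on $Y(1/n)$ at all levels in question. We pass from $h_d$ to $h_{d^+}$, for $d<d_1$, by operations (ii) and (iii), and follow their effect on $\mathcal E$ modulo $n^\nu\varepsilon^3$.

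The discarded field $\Pi h^<$ is bounded by $n^\nu\varepsilon^2$ by the induction hypothesis, and $\langle\Pi h^<\rangle_n=0$. Discarding it changes $h_d$ by $-\Pi h^<+O(n^\nu\varepsilon^3)$, and so does not change $\mathcal E$. Now let $h'$ be the resulting reduced part and $h_1=h^<-\Pi h^<$. By (\ref{Th}) and (\ref{Q}), the value of $\mathcal E$ after the pullback by $\Theta$ is
\[
\langle h'\rangle_n+Q_n(h_1,h')+Q_n(h'-h_1,h_1)+Q_n(h'-h_1,h'-h_1)=\mathcal E(h').
\]
By (\ref{Tt}), the pullback by $T_\tau$ adds a quadratic term in the range of $[D,\cdot]$, on which $\langle\cdot\rangle_n$ vanishes. There are fewer than $2n$ steps, and $n^\nu\varepsilon^3\leq n^{-2.9N}$ because $N$ and $K$ are large. $\square$

\medskip
We index the waves by $\iota$ and write $\sigma_\iota,k_\iota,P_\iota,c_\iota$ for their data. For an ordered pair of waves with orders in $[n/2,2n]$ put
\[
x=\frac{k_\iota-k_{\iota'}}{\sqrt n},\qquad\Omega_n(\iota,\iota')=(1+|k_\iota+k_{\iota'}-2n|)^{-4}(1+|x|)^{-4}.
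\]
In this range the waves with orders in an interval of length $\sqrt n$ come from boundedly many blocks. Summing first over $n$ and then over pairs of such intervals we get
\begin{equation}\label{sum}
\sum_{n\in J_j}\sum_{\iota,\iota'}|c_\iota c_{\iota'}|\,\Omega_n(\iota,\iota')\leq C .
\end{equation}
The part of this sum which comes from pairs of sidebands is at most $C\|c\|^2$.

\begin{lem}\label{S6}
For $n\geq K$, with both sums over ordered pairs of waves with orders in $[n/2,2n]$,
\[
n^{2N+1}\Lambda_n=\sum_{\substack{\sigma_\iota=\sigma_{\iota'}\\ k_\iota+k_{\iota'}=2n}}\sigma_\iota c_\iota c_{\iota'}\,\cG_{\sigma_\iota}(P_\iota,P_{\iota'};x)+o(1)\sum_{\iota,\iota'}|c_\iota c_{\iota'}|\,\Omega_n(\iota,\iota')+O(n^{-1}).
\]
In particular $|\Lambda_n|\leq Cn^{-2N-1}\leq n^{-2N}$.
\end{lem}
\pf{Lemma \ref{S6}} Let $V=w_{d_0}^{-1}\Psi_{d_0}^*(B_{d_1^+}-B_{d_0})$, let $V^t$ be its $t$-component, and put $h=f_{d_0}+V-V^tD$. Then $h_{d_0}=h/(1+V^t)$, and Lemma \ref{S5} gives
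\[
\Lambda_n=\langle h\rangle_n-\langle V^th\rangle_n+Q_n(h,h)+O(n^{-2.9N}).
\]
We expand this into $O(n^2)$ terms, each with one or two factors. A factor comes from $f_{d_0}$, from some $V_n$, or from one of the fields $X,X^*$ of a wave. Factors of the first two kinds are bounded on $Y(\delta_{d_0})$, and we count them as having order $d_0$. Let $k$ be the largest order in a term.

\textit{Case 1: $k\leq n^{0.99}$.} By (\ref{size}) the field inside $\langle\cdot\rangle_n$ is holomorphic and bounded by $n^\nu$ on $Y(n^{-0.99})$. Cauchy's estimate shows that the term is $O(n^\nu\exp(-n^{0.01}))$.

\textit{Case 2: $k>n^{0.99}$, and the other factor is absent or has order at most $n^{0.98}$.} By (\ref{Q}) we may assume that $\cL$, if present, acts on the other factor. We shift $\T$ by $\pm in^{-0.98}$ in $t$. Near $v=0$ the derivative $\partial_t\log(Z\circ\Psi_{d_0})$ is close to $i\varpi_2\neq0$, and elsewhere $|Z\circ\Psi_{d_0}|$ stays away from $1$. For the right sign of the shift we thus have $|Z\circ\Psi_{d_0}|\leq1-n^{-0.98}/C$ on the new contour. For $X^*$ we take the opposite sign. All other factors are bounded by $n^\nu$ there, so the term is $O(n^\nu\exp(-n^{0.01}/C))$.

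\textit{Case 3: there are two factors, both of order greater than $n^{0.98}$.} Their weights multiply to at most $Cn^{-1.96N}$. Hence, before multiplication by the weights, errors $O(n^{-N/20})$ are negligible. In this case we write $X$ for $w_{d_0}^{-1}\Psi_{d_0}^*X$, or for its vertical version $X-X^tD$.

We call a function on $\T$ a \textit{packet} if it is supported in $|v|\leq2k^{-2/5}$ and has the form $e^{ik(\chi+\varpi\cdot v)}\mathsf a(\chi,\sqrt kv)$. We measure its amplitude $\mathsf a(\chi,u)$ by the supremum of its derivatives, multiplied by $e^{|u|}$. By Lemma \ref{S3}(a) and (\ref{lag}), the difference $Z\circ\Psi_{d_0}-Z^0$ is the sum of a term $o(1)$ which vanishes to second order at $v=0$ and a term $O(k^{-N/5})$. Similarly $S\circ\Psi_{d_0}-\sin(t-t_\sigma)$ is the sum of a term $o(1)$ vanishing at $v=0$ and a term $O(k^{-N/5})$. So by (\ref{wave}), up to an error smaller than any power of $1/k$, the field $X$ is a packet with amplitude
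\[
\mathsf a=iP(iu_2)e^{-q(u)/2}\partial_{\tilde z}+o(1),
\]
with control of $m-10$ derivatives. In particular the amplitude of $X^t$ is $o(1)$. In the same way the vertical derivative $k^{-1}\nabla X$ is a packet with amplitude $e^{-i\chi}\,\mathsf a\otimes dz/(a+b)+o(1)$, where $a,b$ are evaluated at $t_\sigma$. The conjugate statements hold for $X^*$, with phase $k(\chi-\varpi\cdot v)$.

On the two components of an amplitude, $[D,\cdot]$ acts as
\[
i\omega k+\sqrt k\,(\alpha\partial_{u_1}+\partial_{u_2})\mp i\alpha .
\]
The first $N/4$ terms of the Neumann series give a packet $\tilde X$ with amplitude $(\mathsf a+o(1))/(i\omega k)$, with control of $N/5$ derivatives, such that $[D,\tilde X]-X$ is $O(k^{\nu-N/8})$ in $C^\nu(\T)$. The projection $\Pi\tilde X$ is an average over $v$, and $N/5$ integrations by parts show that it is $O(k^{-N/10})$. Hence $\cL X=\tilde X+O(k^{\nu-N/10})$, and we may replace $\cL X$ by $\tilde X$.

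Each term is now the integral of a product of two packets, of orders $k$ and $l$ say. Packets of different signs $\sigma$ have disjoint supports. If both or neither of the factors are conjugated, the frequency in $v$ is $\pm(k+l)\varpi$, and $N/5$ integrations by parts make the term negligible. Otherwise the phase is
\[
(k+l-2n)\chi+(k-l)\varpi\cdot v,
\]
where $k$ is now the order of the factor which is not conjugated. If $k$ or $l$ lies outside $[n/2,2n]$, then $|k-l|\geq n/4$ or $|k+l-2n|\geq n/4$, and the term is negligible for the same reason.

It remains to treat a pair $X=X_\iota$, $X'=X_{\iota'}^*$ of equal sign with $k,l\in[n/2,2n]$. We substitute $v=u/\sqrt n$. Haar measure is $d\chi\,dv/(4\pi^3)$, with $0\leq\chi<2\pi$. Four integrations by parts in $\chi$ and four in $u$ show that the errors $o(1)$ of the amplitudes contribute $o(1)n^{-1}\Omega_n(\iota,\iota')$. This covers the terms from $\langle V^th\rangle_n$. In the leading terms the integral over $\chi$ vanishes unless $k+l=2n$. In that case $k/n$ and $l/n$ equal $1\pm x/(2\sqrt n)$, and replacing them by $1$, also in the weights, produces an error of the same form. The $\zeta$-components of $\partial_z$ and $\partial_{\tilde z}$ at $t_\sigma$ are $a$ and $-b$. So the constant factors in $Q_n(X,X')$ and $Q_n(X',X)$ are
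\[
-\frac a{\omega(a+b)}\qquad\text{and}\qquad-\frac b{\omega(a+b)}.
\]
Together these two terms give
\[
-\frac1{2\pi^2\omega n}\int_{\mathbb R^2}P_\iota(iu_2)P_{\iota'}(-iu_2)e^{ix\varpi\cdot u-\operatorname{Re}q(u)}du=\frac{\sigma\gamma_\sigma}n\,\cG(P_\iota,P_{\iota'};x).
\]
Multiplication by $c_\iota c_{\iota'}\gamma_\sigma^{-1}n^{-2N}$ yields the formula. The bound for $\Lambda_n$ follows from (\ref{sum}). $\square$

\begin{lem}\label{S7}
There is a sequence $c$ with $\|c\|\leq1$ for which $\Lambda_n=0$ for all $n\geq2$.
\end{lem}
\pf{Lemma \ref{S7}} Put $\mathcal F(c)=(n^{2N+1}\operatorname{Re}\Lambda_n)_{n\geq K}$. By (\ref{sum}), the error terms in Lemma \ref{S6} have norm $o(1)$, and the pairs of sidebands contribute at most $C\|c\|^2$. The pairs of carriers cancel exactly, by (\ref{Gauss}) and $\mu_+=\mu_-$.

Consider the sideband with index $n\in J_j$ and the carrier of sign $+$ and order $k_{j+i}$. The two ordered pairs which they form contribute $2c_n\hat P_n(x)e^{-\mu x^2}$ to the entry with index $n+2ji+i^2$. These factors have Gaussian decay in $i$, uniformly in $n$, and for fixed $i$ we have $x=x_n-\sqrt8\,i+o(1)$. Write $\sqrt8\,i=i's_n$, so that $i'=\pm i$. By (\ref{Pn}),
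\[
2\hat P_n(x_n-i's_n)\,e^{-\mu(x_n-i's_n)^2}=\tfrac12(i'-1)(i'-2)\exp\big(-\mu\sqrt8\,i'(\sqrt8\,i'-2|x_n|)\big).
\]
This equals $1$ for $i'=0$, vanishes for $i'=1,2$, and is otherwise at most $3i^2e^{-8\mu|i|}$. For fixed $i$ and large $K$ each block receives contributions from at most three blocks. As $9\sum_{i\neq0}i^2e^{-8|i|}<1/4$, we arrive at
\[
\|\mathcal F(c)-c\|\leq\tfrac14\|c\|+C\|c\|^2+o(1).
\]
Let $\rho=\min(1,1/(4C))$. For large $K$ and small $r$ the map $c\mapsto c-\mathcal F(c)$ sends the ball $\|c\|\leq\rho$ into itself. In the product topology this ball is compact and convex, and the map is continuous by Lemma \ref{S4}. The Schauder--Tychonoff theorem provides a fixed point. For it $\operatorname{Re}\Lambda_n=0$ for all $n\geq2$.

Suppose that $n$ is the first index with $\Lambda_n\neq0$, and let $d$ be the level at which it is defined. Then $W_d=\Psi_d^*B_d$. By (\ref{Th}), the reduced part of $(\Psi_d\circ\Theta)^*B_{d^+}$ is $\Pi h^<$ up to terms of order $d^+$. Along the real field lines we therefore have
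\[
\frac d{dt}|\zeta|^2=-2\operatorname{Im}\Lambda_n\,|\zeta|^{2n}+O(|\zeta|^{2n+1}).
\]
So $B_{d^+}$ is transverse to the boundary of a thin solid torus, which is impossible for a divergence-free field. $\square$

\medskip
We can now finish the proof of the theorem. Fix $c$ as in Lemma \ref{S7}. On a fixed complex neighbourhood of $\Gamma$ all the functions $Z$ satisfy $|Z|\leq3/4$. There the $B_d$ converge uniformly to a real holomorphic Beltrami field $B$, which has the same $1$-jet along $\Gamma$ as $B^0$. By Lemma \ref{S4}, the charts $\Psi_d$ converge in $C^1$ on $\{|\zeta|,|\tz|\leq1,\ t\in S^1\}$ to a map $\Psi$ close to the identity, while $w_d\to w$ and $f_d\to0$. Hence $\Psi^*B=wD$ near the axis. The map $\Psi(\cdot,\cdot,0)$ is holomorphic. So $\zeta\mapsto\Psi(\zeta,\bar\zeta,0)$ parametrises an analytic disc transverse to $\Gamma$, on which the return map of $B$ is $\zeta\mapsto e^{2\pi i\alpha}\zeta$.

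Let $\phi^t$ be the flow of $B/dt(B)$. We project the disc along this flow to $\{t=0\}$ and call the resulting parametrisation $\Xi_0$. Then
\[
\Xi(\zeta,t)=\phi^t\big(\Xi_0(e^{-i\alpha t}\zeta)\big)
\]
is analytic and $2\pi$-periodic in $t$, and it maps $\partial_t+\alpha\partial_\theta$ to $B/dt(B)$. Its linear part is $x_1+ix_2=r(a\zeta+b\bar\zeta)$. Since $|b|<|a|$ and $a$ has winding number zero, $\Xi$ is an embedding for small $|\zeta|$ and induces the given framing.

Finally let a Killing field commute with $B$. Its local flow preserves $\Gamma$, which is the only closed field line in the tube, and acts on $\Gamma$ by translations in $t$. It also preserves the family of invariant ellipses of the linearised flow, which is unique because $\alpha$ is irrational. The axis ratio $e^{2\kappa(t)}$ of these ellipses is not constant, so the Killing field vanishes on $\Gamma$. The ellipses are not circles, so its derivative vanishes on $\Gamma$ as well. Thus the Killing field is zero, and Theorem \ref{MT} is proved. $\square$

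\section{Proof of Corollary \ref{MC}}
We use the following facts about a smooth divergence-free field $V$ on a bounded domain $\Omega\subset\mathbb R^3$ which is tangent to $\partial\Omega$. The operator $\operatorname{BS}$ is symmetric, and $\curl\operatorname{BS}(V)$ equals $V$ in $\Omega$ and $0$ outside, \cite{CDG01a}. Moreover $|\mathcal H(V)|\leq R\int_\Omega|V|^2$, where $R$ is the radius of a ball with the same volume as $\Omega$, \cite{CDG01b}.

Take $B$ and $\Xi$ from Theorem \ref{MT}, and let $\Omega=\Xi(\{|\zeta|\leq\rho\}\times S^1)$ with $\rho$ so small that $|\lambda|R<1$. Only the minimising property remains to be shown. Let $B+V$ be a competitor, so that $V$ has zero flux and
\[
2\int_\Omega B\cdot\operatorname{BS}(V)+\mathcal H(V)=0 .
\]
The fields $B$ and $\operatorname{BS}(V)$ induce closed $1$-forms on $\partial\Omega$, since their curls are tangent to it. The second form is exact. Indeed, its period along a meridian is the flux of $V$, and its period along a longitude which bounds a surface outside $\Omega$ is zero. So integration by parts produces no boundary term, and $\int_\Omega B\cdot V=\lambda\int_\Omega B\cdot\operatorname{BS}(V)$. It follows that
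\[
\int_\Omega|B+V|^2-\int_\Omega|B|^2=\int_\Omega|V|^2-\lambda\mathcal H(V)\geq(1-|\lambda|R)\int_\Omega|V|^2,
\]
which is positive unless $V=0$. $\square$

\begin{thebibliography}{99}
\footnotesize
\bibitem{AK98} V.I. Arnold and B.A. Khesin. \textit{Topological Methods in Hydrodynamics}. Springer, 1998.
\bibitem{CDG01a} J. Cantarella, D. DeTurck, and H. Gluck. The Biot--Savart operator for application to knot theory, fluid dynamics, and plasma physics. \textit{J. Math. Phys.}, 42:876--905, 2001.
\bibitem{CDG01b} J. Cantarella, D. DeTurck, and H. Gluck. Upper bounds for the writhing of knots and the helicity of vector fields. In \textit{Knots, Braids, and Mapping Class Groups}, AMS/IP Stud. Adv. Math. 24, pages 1--21, 2001.
\bibitem{CDP25} R. Cardona, N. Duignan, and D. Perrella. Asymmetry of MHD equilibria for generic adapted metrics. \textit{Arch. Ration. Mech. Anal.}, 249, 2025.
\bibitem{CK57} S. Chandrasekhar and P.C. Kendall. On force-free magnetic fields. \textit{Astrophys. J.}, 126:457--460, 1957.
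\bibitem{EPP26} A. Enciso, J. Pe\~nafiel-Tom\'as, and D. Peralta-Salas. Counterexamples to Grad's conjecture of any knot type. arXiv:2611.21574, 2026.
\bibitem{EP12} A. Enciso and D. Peralta-Salas. Knots and links in steady solutions of the Euler equation. \textit{Ann. of Math.}, 175:345--367, 2012.
\bibitem{EP15} A. Enciso and D. Peralta-Salas. Existence of knotted vortex tubes in steady Euler flows. \textit{Acta Math.}, 214:61--134, 2015.
\bibitem{GLT26} J. G\'omez-Serrano, L. Liehr, and M.A. Taylor. Counterexamples to Grad's conjecture. arXiv:2609.24739, 2026.
\bibitem{G67} H. Grad. Toroidal containment of a plasma. \textit{Phys. Fluids}, 10:137--154, 1967.
\bibitem{H69} Y. Hamada. The singularities of the solutions of the Cauchy problem. \textit{Publ. RIMS Kyoto Univ.}, 5:21--40, 1969.
\bibitem{La26} M. Landreman. Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces. arXiv:2609.26742, 2026.
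\bibitem{Lo26} O.E. L\'opez. Exact nonsymmetric vacuum magnetic field with nested toroidal flux surfaces and nonzero rotational transform. arXiv:2610.29921, 2026.
\bibitem{L60} D. Ludwig. Exact and asymptotic solutions of the Cauchy problem. \textit{Comm. Pure Appl. Math.}, 13:473--508, 1960.
\bibitem{M64} C. Mercier. Equilibrium and stability of a toroidal magnetohydrodynamic system in the neighbourhood of a magnetic axis. \textit{Nucl. Fusion}, 4:213--226, 1964.
\bibitem{Mo67} J. Moser. Convergent series expansions for quasi-periodic motions. \textit{Math. Ann.}, 169:136--176, 1967.
\bibitem{N54} J. Nash. $C^1$ isometric imbeddings. \textit{Ann. of Math.}, 60:383--396, 1954.
\bibitem{R67} H. R\"ussmann. \"Uber die Normalform analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung. \textit{Math. Ann.}, 169:55--72, 1967.
\bibitem{RJB24} M. Ruth, R. Jorge, and D. Bindel. The high-order magnetic near-axis expansion: ill-posedness and regularization. arXiv:2411.04352, 2024.
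\bibitem{S26b} W. Sengupta, A. Bhattacharjee, T.J. Klotz, and A.O. Brown. Exact force-free three-dimensional toroidal equilibria and the sawtooth $q(0)$ problem. arXiv:2611.31603, 2026.
\bibitem{S26a} W. Sengupta, A. Bhattacharjee, T.J. Klotz, A.O. Brown, J.W. Burby, V.N. Duarte, S. Patil, and S. Buller. Exact nonsymmetric vacuum magnetic fields with nested toroidal surfaces. arXiv:2610.28466, 2026.
\bibitem{SRJLB24} W. Sengupta et al. Stellarator equilibrium axis-expansion to all orders in distance from the axis for arbitrary plasma beta. arXiv:2402.17034, 2024.
\bibitem{T74} J.B. Taylor. Relaxation of toroidal plasma and generation of reverse magnetic fields. \textit{Phys. Rev. Lett.}, 33:1139--1141, 1974.
\bibitem{Tr13} D. Treschev. Billiard map and rigid rotation. \textit{Physica D}, 255:31--34, 2013.
\end{thebibliography}
\end{document}
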